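\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of the claim.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\pw}{\operatorname{pw}}
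\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\foot}{\operatorname{foot}}

\title{Gap Theorem and Tight Bounds for the Cutwidth\\ of Hyperbolic Graphs and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cutwidth profile of an infinite graph records the largest cutwidth of a subgraph on at most $n$ vertices. In a regular tiling of the hyperbolic plane, every such subgraph has a balanced separator of size $\Oh(\log n)$, and every ball has logarithmic cutwidth. Huang, Hume, Kelly, and Lam asked about the cutwidth profile of the hyperbolic plane, and MacManus and Miraftab asked whether the profile of a planar hyperbolic graph must be logarithmic.

We show that the profile of the hyperbolic plane is $\Theta(\log^2 n)$. This follows from our main result, a gap theorem for all finitely presented groups: the cutwidth profile is $\Oh(\log n)$ if the group is virtually free, and $\Omega(\log^2 n)$ otherwise. The same gap holds for the average cut of a layout, and hence for minimum linear arrangement.

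We give two applications of the method. First, a finitely presented group is virtually free if and only if the Glauber dynamics of the Ising model has polynomial relaxation time on all finite subgraphs of its Cayley graph, at every temperature. For hyperbolic tilings, the worst case at low temperature is $n^{\Theta(\log n)}$, although balls are known to mix in polynomial time. Second, the largest pathwidth of an $n$-vertex planar $\delta$-hyperbolic graph is $\Theta(\delta\log^2 n)$, whenever $\delta$ exceeds an absolute constant and $n\geq\delta^7$.
\end{abstract}

\section{Introduction}

A divide-and-conquer algorithm needs a graph to have small balanced separators. An algorithm that sweeps through the graph one vertex at a time needs more: an ordering in which every prefix is loosely attached to the rest. The second requirement is measured by cutwidth and pathwidth. Applying separators recursively gives a good ordering, at the price of a factor $\log n$. Whether this price must be paid depends on the graph. It must be paid for complete binary trees, whose cutwidth is logarithmic, but not for square grids, where the separator sizes form a geometric series.

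Let us make these notions precise. A \emph{layout} of a finite graph $H$ is an ordering $v_1,\dots,v_N$ of its vertices. Its $k$-th \emph{cut} is the set of edges with exactly one end in the \emph{prefix} $\{v_1,\dots,v_k\}$. Let $c_k$ be the size of this cut. For $p\in[1,\infty]$, the \emph{$p$-cutwidth} $\cw^p(H)$ is the minimum of $\|(c_1,\dots,c_N)\|_p$ over all layouts. Thus $\cw(H):=\cw^\infty(H)$ is the usual cutwidth, and $\cw^1(H)$ is the cost of a minimum linear arrangement. Following Huang, Hume, Kelly, and Lam~\cite{HHKL}, we define the \emph{$p$-cutwidth profile} of a graph $X$ by
\[
\cw^p_X(n)=\max\{\cw^p(H)\mid H\text{ is a subgraph of }X,\ |V(H)|\leq n\},
\]
and we write $\cw_X$ when $p=\infty$. The model for this definition is the \emph{separation profile} $\sep_X(n)$ of Benjamini, Schramm, and Tim\'ar~\cite{BST}. It is the least $s$ such that every subgraph $H$ on at most $n$ vertices can be split into components of size at most $|V(H)|/2$ by deleting at most $s$ vertices. Among graphs of bounded degree, the growth rates of these profiles are invariant under quasi-isometry.

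When the separation profile grows like $n^a\log^b n$ with $a>0$, the cutwidth profile grows at the same rate~\cite{HHKL}. This settles many examples, including the hyperbolic spaces of dimension at least three. It does not cover the hyperbolic plane $\Hyp^2$, whose separation profile is $\Theta(\log n)$~\cite{BST}.

Logarithmic bounds are common in planar hyperbolic geometry. Planar $\delta$-hyperbolic graphs have treewidth $\Oh(\delta\log n)$~\cite{CDEHV,DG}, and they have small separators formed by one geodesic path or cycle~\cite{KMLWW}. MacManus and Miraftab~\cite{MM} recently showed that their separation profile is $\Oh(\delta\log n)$ as well. Most suggestively, Berger, Kenyon, Mossel, and Peres~\cite{BKMP} proved that balls in hyperbolic tilings have cutwidth $\Oh(\log n)$. For arbitrary subgraphs of these tilings, however, the known bounds on the cutwidth profile were $\Omega(\log n)$ and $\Oh(\log^2 n)$. Huang et al.~\cite{HHKL} raised the question for $\Hyp^2$, and MacManus and Miraftab~\cite{MM} left open whether the cutwidth profile of a planar hyperbolic graph is necessarily logarithmic. In this paper we answer both questions.

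\subsection{Main Contribution: A Gap Theorem for Cutwidth}

The answer turns out to depend on neither planarity nor hyperbolicity. Recall that a group is \emph{virtually free} if it has a free subgroup of finite index. All Cayley graphs below are taken with respect to finite generating sets, and hidden constants may depend on the infinite graph under consideration.

\begin{restatable}[Gap theorem]{theorem}{thmgap}\label{thm:gap}
Let $X$ be a Cayley graph of a finitely presented group $G$, and let $p\in[1,\infty]$. If $G$ is virtually free, then $\cw^p_X(n)=\Oh(n^{1/p}\log n)$. Otherwise,
\[
\cw^p_X(n)=\Omega(n^{1/p}\log^2 n).
\]
\end{restatable}

The first statement is known; the second is our contribution. It applies in particular to surface groups, where it matches the known upper bound.

\begin{restatable}{corollary}{corplane}\label{cor:plane}
Let $X$ be a connected graph of bounded degree that is quasi-isometric to $\Hyp^2$, such as a regular hyperbolic tiling. Then $\cw^p_X(n)=\Theta(n^{1/p}\log^2 n)$ for every $p\in[1,\infty]$. In particular, there are planar hyperbolic graphs of bounded degree whose cutwidth profile is not logarithmic.
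\end{restatable}

\paragraph{Discussion of the size of the gap}
The closest earlier result is the gap theorem of Hume and Mackay~\cite{HM}: a finitely presented group that is not virtually free has separation profile $\Omega(\log n)$. This gives $\cw_X(n)=\Omega(\log n)$, which does not distinguish such a group from a free group. \cref{thm:gap} gains a full logarithmic factor, and \cref{cor:plane} shows that no more can be gained. For groups with polynomial separation profile much stronger bounds are of course known, so the theorem is of interest for poorly connected groups.

To see that the hypothesis is needed, recall what recursion on separators gives.

\begin{proposition}[cf.~\cite{HHKL}]\label{prp:upper}
If $X$ has maximum degree $\Delta$, then $\cw^p_X(n)\leq \Delta\, n^{1/p}\sep_X(n)(1+\log n)$.
\end{proposition}

Hume and Mackay~\cite{HM} construct finitely generated groups that are not virtually free and whose separation profile is not $\Omega(\log n)$. By \cref{prp:upper}, their cutwidth profile is not $\Omega(\log^2 n)$. Hence ``finitely presented'' cannot be replaced by ``finitely generated'' in \cref{thm:gap}.

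\subsection{Application to Glauber Dynamics}

Berger et al.~\cite{BKMP} studied cutwidth in order to sample from the Ising model. Their bound implies that on balls in a hyperbolic tiling, the Glauber dynamics has polynomial relaxation time at every temperature. We show that this depends on the shape of the domain.

Let $\tau_X(n,\beta)$ be the largest relaxation time of the Glauber dynamics on an induced subgraph of $X$ with at most $n$ vertices, at inverse temperature $\beta$, with free boundary and no external field. The definitions are recalled in \cref{sec:ising}.

\begin{restatable}{theorem}{thmising}\label{thm:ising}
Let $X$ be a Cayley graph of a finitely presented group $G$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is virtually free, then $\tau_X(n,\beta)\leq n^{\Oh(1+\beta)}$ for all $\beta\geq0$ and $n\geq2$.
\item Otherwise, there is $\beta_0$ such that $\tau_X(n,\beta)\geq\exp(\Omega(\beta\log^2 n))$ for all $\beta\geq\beta_0$ and all large $n$.
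\end{enumerate}
If $X$ is a regular hyperbolic tiling, then $\tau_X(n,\beta)=\exp(\Theta(\beta\log^2 n))$ for all large $\beta$ and $n$.
\end{restatable}

Part (ii) is not a formal consequence of \cref{thm:gap}. Large cutwidth is an energy barrier, and at a fixed temperature entropy could compensate for it. Our proof of \cref{thm:gap} gives a barrier that is made of large connected pieces, and these have little entropy.

\subsection{Connection to Pathwidth}

The treewidth bound of~\cite{CDEHV,DG}, together with the general inequality between pathwidth and treewidth~\cite{KS}, has the following consequence.

\begin{proposition}[\cite{CDEHV,DG,KS}]\label{prp:pw}
For $\delta\geq1$, every $n$-vertex planar $\delta$-hyperbolic graph has pathwidth $\Oh(\delta\log^2 n)$.
\end{proposition}

We prove that this is tight in both parameters. Note that the graph below is itself $\delta$-hyperbolic, and is not merely a subgraph of such a graph.

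\begin{restatable}{theorem}{thmpw}\label{thm:pw}
There are absolute constants $c,\delta_0>0$ such that for all $\delta\geq\delta_0$ and $n\geq\delta^7$, some planar $\delta$-hyperbolic graph with at most $n$ vertices and maximum degree at most five has pathwidth at least $c\,\delta\log^2 n$.
\end{restatable}

\subsection{Organization}
\cref{sec:overview} explains the proofs informally, and \cref{sec:prelim} collects definitions and known results. In \cref{sec:structure} we develop our two tools, phases and combs. We combine them in \cref{sec:gap} to prove \cref{thm:gap} and \cref{cor:plane}. \cref{thm:ising} is proved in \cref{sec:ising} and \cref{thm:pw} in \cref{sec:pw}. \cref{sec:discussion} lists open problems.

\section{Overview of Main Ideas and Techniques}\label{sec:overview}

\subsection{Main Ideas and Techniques for the Gap Theorem}

We recall the statement.

\thmgap*

There is a standard way to multiply the pathwidth of a tree. Take a complete ternary tree of height $d$, replace each node by a clique of size $w$, and join adjacent cliques completely. The result has treewidth $\Oh(w)$ and pathwidth $\Omega(wd)$; see, e.g., Groenland et al.~\cite[Section~5]{GJNW}. We want a coarse version of this graph inside $X$, with $w$ and $d$ both of order $\log n$. Our candidate is the $\Oh(w)$-neighborhood of a subdivided ternary tree whose branches are far apart. The neighborhood costs a factor $2^{\Oh(w)}$ in size and the tree a factor $2^{\Oh(d)}$, so both fit into $n$ vertices.

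In a hyperbolic tiling, this neighborhood is a tree of thick bands, and a sweep must at some moment cut across $\Omega(d)$ of the bands. A ball that contains the same tree may be so much larger that its cutwidth is logarithmic in its own size. This is why balls do not show the phenomenon.

As in~\cite{HM}, Dunwoody's accessibility theorem reduces the general case to that of a one-ended graph whose cycles are generated by short cycles. Three difficulties remain.

First, there are no cliques, so it is unclear what it means for a thick part of the tree to lie on one side of a cut. We view a cut as an assignment of spins $\pm1$, and group the disagreeing edges into clusters. Each cluster is a cut on its own. This observation underlies the connectivity of minimal cutsets, due to Babson and Benjamini~\cite{BB} and Tim\'ar~\cite{Timar}. As in a Peierls argument, we erase each cluster with fewer than $w$ edges by flipping the spins inside it. We call the new spin of a vertex its \emph{phase}. The phase can be read off from a ball of radius $\Oh(w)$, and it changes only across clusters with at least $w$ edges.

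Second, we must find the tree in an arbitrary one-ended group, which need not contain a quasi-isometrically embedded tree. We show that near any point well inside a geodesic, another geodesic leaves it at a right angle. Repeating this at decreasing scales gives a ternary tree of geodesics that we call a \emph{comb}. Its geodesics are far apart unless they are parent and child.

Third, for $p<\infty$ one large cut is not enough. We attach a long path to every leaf, so that a layout spends most of its time on these paths. If a cut is small, then the number of leaves with positive phase is a signed sum of few powers of three. There are few such numbers, and the layout cannot stay long at any of them.

\subsection{Main Ideas and Techniques for the Applications}

Berger et al.~\cite{BKMP} use the recursive majority of the leaf spins to obtain a bottleneck for the Glauber dynamics on a tree. We apply the same function to the \emph{phases} at the leaves of the comb. If a single spin flip changes the result, then there are $\Omega(d)$ disjoint connected sets of $w$ disagreeing edges. There are only $2^{\Oh(w+d)}$ choices for each set, so for $d=w$ this event is very unlikely at low temperature. This gives \cref{thm:ising}.

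For \cref{thm:pw}, we fill each face of a hyperbolic tiling with a grid of side $\Theta(\delta)$, as Kisfaludi-Bak et al.~\cite{KMLWW} do in their lower bound for \textsc{Independent Set}. This lets us take $w=\Theta(\delta\log n)$. We then pass to a convex hull, which restores hyperbolicity and at most squares the number of vertices.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and $\log$ is the binary logarithm. We write $B(x,r)$ for the set of vertices at distance at most $r$ from $x$, and $X[U]$ for the subgraph induced by $U$. For an edge set $K$, let $V(K)$ be the set of ends of its edges. Distances and diameters are always measured in the ambient graph. A \emph{geodesic} is a path, possibly infinite, all of whose finite subpaths are shortest paths. A connected graph is \emph{$\delta$-hyperbolic} if, for any four vertices, the two largest of the three sums of distances between complementary pairs differ by at most $2\delta$.

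\subparagraph*{Layouts}
The pathwidth $\pw(H)$ equals the minimum, over all layouts, of the largest number of vertices in a prefix that have a neighbor outside it~\cite{Kinnersley}. Hence, if $H$ has maximum degree $\Delta$, then
\begin{equation}\label{eq:pwcw}
\pw(H)\leq\cw(H)\leq\Delta\cdot\pw(H).
\end{equation}
To see \cref{prp:upper}, list a balanced separator first, and then list the remaining components one after another, each recursively. Every edge of a cut meets one of the at most $1+\log n$ separators on a single branch of the recursion.

We will also use the following invariance.

\begin{proposition}[\cite{BST,HHKL}]\label{prp:qi}
Let $X$ and $Y$ be quasi-isometric infinite connected graphs of bounded degree, and let $p\in[1,\infty]$. There is a constant $C$ such that $\sep_X(n)\leq C\sep_Y(Cn)+C$ and $\cw^p_X(n)\leq C\cw^p_Y(Cn)+C$ for all $n$.
\end{proposition}

\subparagraph*{Admissible graphs}
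Our lower bounds hold in the following setting, which requires no symmetry.

\begin{definition}\label{def:adm}
Let $M\geq3$ and $\lambda\geq0$ be integers. An infinite connected graph $X$ of bounded degree is \emph{$(M,\lambda)$-admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:cycles} the edge set of every cycle is a sum, modulo $2$, of finitely many cycles of length at most $M$;
\item\label{a:end} deleting finitely many edges from $X$ always leaves exactly one infinite component;
\item\label{a:line} every vertex is within distance $\lambda$ of a two-way infinite geodesic.
\end{enumerate}
We call $X$ \emph{admissible} if this holds for some $M$ and $\lambda$.
\end{definition}

Condition \ref{a:line} holds whenever the automorphism group of $X$ has finitely many orbits on vertices. Indeed, translate the midpoints of longer and longer geodesics to a common vertex and apply K\H{o}nig's lemma. This gives one two-way infinite geodesic, and its translates come uniformly close to every vertex. In particular, a regular hyperbolic tiling is admissible, with $M$ equal to the length of a face.

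\begin{lemma}\label{lem:group}
Every Cayley graph of a finitely presented group that is not virtually free has an admissible induced subgraph.
\end{lemma}

\begin{proof}
By Dunwoody's theorem~\cite{Dunwoody}, a finitely presented group $G$ is the fundamental group of a finite graph of groups in which the edge groups are finite and each vertex group is finite or one-ended. The vertex groups are finitely presented, and if all of them are finite, then $G$ is virtually free; see~\cite{DD}. So $G$ has a finitely presented one-ended subgroup $L$.

Fix a finite generating set of $L$, and let $R$ bound the distance from its elements to the identity in the given Cayley graph. Let $X$ be the subgraph induced by the vertices within distance $R$ of $L$. Then $X$ is connected, and $L$ acts freely on $V(X)$ with finitely many orbits. This gives \ref{a:line}, and it shows that $X$ is quasi-isometric to $L$. One-endedness and coarse simple connectivity are quasi-isometry invariants~\cite{DK}. The first gives \ref{a:end}. The second says that, for some $M$, attaching a disk to each cycle of length at most $M$ makes $X$ simply connected. This gives \ref{a:cycles}.
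\end{proof}

\section{Structures in One-Ended Graphs}\label{sec:structure}

In \cref{sec:structure,sec:gap}, unless stated otherwise, $X$ is a fixed $(M,\lambda)$-admissible graph of maximum degree $\Delta$. Let $b(r)=\max_x|B(x,r)|$, so that $b(r)\leq\Delta^{r+1}$.

\subsection{Clusters and Interiors}

Two edges are \emph{linked} if they lie on a common cycle of length at most $M$. An edge set is \emph{coherent} if it is connected under this relation. All ends of two linked edges are within distance $M/2$ of each other. Therefore, a finite coherent set $K$ satisfies
\begin{equation}\label{eq:diam}
\diam V(K)\leq |K|\cdot M/2.
\end{equation}

A \emph{configuration} is a map $\sigma:V(X)\to\{-1,+1\}$, and $\sigma(x)$ is the \emph{spin} of $x$. An edge \emph{disagrees} if its ends have different spins. The \emph{clusters} of $\sigma$ are the maximal nonempty coherent sets of disagreeing edges. They partition the disagreeing edges. The first assertion below is the standard argument for connectivity of cutsets~\cite{BB,Timar}; we include its short proof.

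\begin{lemma}\label{lem:interior}
Let $K$ be a finite cluster of a configuration. There is a unique finite vertex set $\Int K$ such that $K$ is exactly the set of edges with one end in $\Int K$. Moreover, every $x\in\Int K$ satisfies
\[
\dist(x,V(K))\leq\lambda+\tfrac12\diam V(K).
\]
\end{lemma}

\begin{proof}
Every cycle has an even number of disagreeing edges. On a cycle of length at most $M$, these edges are pairwise linked, so either all or none of them belong to $K$. Thus $K$ meets every such cycle in an even number of edges, and by \ref{a:cycles} the same is true for every cycle. Since $X$ is connected, there is a unique partition of $V(X)$ into two sides such that $K$ is the set of edges between the sides. The graph $X-K$ has finitely many components, each contained in one side. By \ref{a:end}, exactly one of them is infinite. So exactly one side is finite, and this side is $\Int K$.

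Let $x\in\Int K$. By \ref{a:line}, some vertex $y$ with $\dist(x,y)\leq\lambda$ lies on a two-way infinite geodesic. If $y\notin\Int K$, then a shortest path from $x$ to $y$ uses an edge of $K$, and we are done. Otherwise, both halves of the geodesic starting at $y$ leave $\Int K$, so they contain vertices $u,v\in V(K)$, respectively. Now $\dist(u,y)+\dist(y,v)=\dist(u,v)\leq\diam V(K)$, and the bound follows.
\end{proof}

\subsection{Phases}

Fix an integer $w\geq\max(\lambda,1)$ and set $\rho=2wM$. A cluster is \emph{small} if it has fewer than $w$ edges. A \emph{wall} is a coherent set of exactly $w$ edges, and it is a \emph{wall of $\sigma$} if all its edges disagree in $\sigma$.

Suppose that $K$ is a small cluster and $x\in\Int K$. By \eqref{eq:diam} and \cref{lem:interior}, all of $V(K)$ is within distance $\lambda+3wM/4$ of $x$. Since $\lambda+3wM/4+M/2\leq\rho$, we obtain:
\begin{equation}\label{eq:local}
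\text{every edge that is in $K$ or linked to an edge of $K$ has both ends in $B(x,\rho)$.}
\end{equation}
In particular, $x$ lies in the interior of only finitely many small clusters.

\begin{definition}[Phase]
The \emph{phase} of a vertex $x$ in a configuration $\sigma$ is $\varphi_\sigma(x)=(-1)^j\sigma(x)$, where $j$ is the number of small clusters $K$ of $\sigma$ with $x\in\Int K$.
\end{definition}

\begin{lemma}\label{lem:phase}
For every configuration $\sigma$ and vertex $x$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{ph:local} The phase $\varphi_\sigma(x)$ depends only on the spins in $B(x,\rho)$, and $\varphi_{-\sigma}(x)=-\varphi_\sigma(x)$.
\item\label{ph:spin} If $\varphi_\sigma(x)\neq\sigma(x)$, then some edge of $X[B(x,\rho)]$ disagrees.
\item\label{ph:wall} If $xy$ is an edge and $\varphi_\sigma(x)\neq\varphi_\sigma(y)$, then $X[B(x,\rho)]$ contains a wall of $\sigma$.
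\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a small cluster of $\sigma$ with $x\in\Int K$. By \eqref{eq:local}, $K$ is also a cluster of every configuration that agrees with $\sigma$ on $B(x,\rho)$. As $\Int K$ depends only on $K$, the first part of \ref{ph:local} follows. The second part holds because $\sigma$ and $-\sigma$ have the same clusters. Statement \ref{ph:spin} is immediate from \eqref{eq:local}.

For \ref{ph:wall}, note that $\Int K$ contains exactly one of $x$ and $y$ if and only if $xy\in K$. Hence $\varphi_\sigma(x)\varphi_\sigma(y)$ equals $-\sigma(x)\sigma(y)$ if $xy$ lies in a small cluster, and equals $\sigma(x)\sigma(y)$ otherwise. So the phases differ only if $xy$ lies in a cluster with at least $w$ edges. Such a cluster has a coherent subset of exactly $w$ edges that contains $xy$. By \eqref{eq:diam}, this subset lies in $X[B(x,\rho)]$.
\end{proof}

\subsection{Perpendiculars and Combs}

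A \emph{perpendicular} of length $r$ to a geodesic $P$ is a path $z_0,z_1,\dots,z_r$ with $\dist(z_j,P)=j$ for all $j$. Such a path is a geodesic. We call $z_0\in V(P)$ its \emph{foot}.

\begin{lemma}\label{lem:perp}
Let $r\geq\max(\lambda,M)$ be an integer, let $P$ be a finite geodesic, and let $u$ be a vertex of $P$ at distance at least $6r$ from both ends of $P$. Then $P$ has a perpendicular of length $r$ whose foot is within distance $3r$ of $u$.
\end{lemma}

\begin{proof}
Let $a$ be an end of $P$, and let $t=\dist(a,u)$. Give spin $+1$ to $B(a,t)$ and spin $-1$ to all other vertices. Each disagreeing edge has one end at distance exactly $t$ from $a$, which we call its \emph{inner end}. Exactly one edge of $P$ disagrees, and its inner end is $u$. Let $K$ be the cluster of this edge.

Suppose that the inner ends of all edges of $K$ are at distance less than $2r$ from $u$. Then $V(K)\subseteq B(u,2r)$, so $K$ is finite, and \cref{lem:interior} gives $\Int K\subseteq B(u,4r+\lambda)\subseteq B(u,5r)$. But $P$ has exactly one edge in $K$, so one end of $P$ lies in $\Int K$. This contradicts the choice of $u$.

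Hence some inner end in $K$ is at distance at least $2r$ from $u$. Inner ends of linked edges are at distance at most $M/2\leq r$. Following a chain of linked edges of $K$, we thus find a vertex $z$ with
\[
\dist(a,z)=t\qquad\text{and}\qquad 2r\leq\dist(u,z)\leq3r.
\]
For every $y\in V(P)$ we have
\begin{equation}\label{eq:level}
\dist(y,u)=|\dist(a,y)-\dist(a,z)|\leq\dist(y,z).
\end{equation}
It follows that $2r\leq\dist(u,y)+\dist(y,z)\leq2\dist(y,z)$, so $\dist(z,P)\geq r$. Let $y$ be a vertex of $P$ nearest to $z$. By \eqref{eq:level}, $\dist(y,u)\leq\dist(y,z)\leq\dist(u,z)\leq3r$. The first $r$ edges of a shortest path from $y$ to $z$ form the desired perpendicular.
\end{proof}

\subparagraph*{Constructing the comb}
Fix an integer $d\geq1$, and set $\ell_i=2\rho\cdot40^i$ for $0\leq i\leq d$. We construct a family of geodesics, called \emph{spines}, indexed by the nodes of the complete ternary tree of height $d$. A spine of height $i$ has length $\ell_i$, and one of its ends is its foot.

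The root spine is any geodesic of length $\ell_d$, with either end as its foot. Let $P$ be a spine of height $i\geq1$, and let $r=\ell_{i-1}$, so that $P$ has length $40r$. Apply \cref{lem:perp} to the three vertices of $P$ at distances $10r$, $20r$, and $30r$ from $\foot(P)$. The three resulting perpendiculars are the children of $P$. The distances from $\foot(P)$ to their feet lie in
\begin{equation}\label{eq:feet}
[7r,13r],\qquad[17r,23r],\qquad[27r,33r].
\end{equation}

Let $T(P)$ be the union of $P$ and all its descendants; this is a connected subgraph. The \emph{comb} $T$ is the union of all spines. The feet of the $3^d$ spines of height $0$ are its \emph{terminals}. Finally, let $U=U(w,d)$ be the set of vertices within distance $\rho$ of $T$.

\begin{lemma}\label{lem:comb}
The comb has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{c:sib} If $Q$ and $Q'$ are distinct children of a spine of height $i$, then $\dist(T(Q),T(Q'))\geq2\ell_{i-1}$.
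\item\label{c:far} Two distinct spines are at distance at least $4\rho$, unless one is a child of the other. In particular, the terminals are pairwise at distance at least $4\rho$.
\item\label{c:size} The graph $X[U]$ is connected, and $|U|\leq4\rho\cdot40^d\cdot b(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction and \eqref{eq:feet}, a spine $P$ of height $i$ satisfies $T(P)\subseteq B(\foot(P),\ell_i)$. The feet of two children of $P$ are at distance at least $4\ell_{i-1}$, again by \eqref{eq:feet}. This gives \ref{c:sib}.

If neither of two spines is an ancestor of the other, then \ref{c:far} follows from \ref{c:sib}. Otherwise, let $P$ be the ancestor, and let $i\geq2$ be its height. The other spine is contained in $T(R)$, where $R$ is a child of a child $Q$ of $P$. The foot of $R$ lies on $Q$, at distance at least $7\ell_{i-2}$ from $\foot(Q)$. Since $Q$ is a perpendicular to $P$, we have $\dist(\foot(R),P)\geq7\ell_{i-2}$. Hence $\dist(T(R),P)\geq6\ell_{i-2}\geq4\rho$.

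The comb is connected and has at most $\sum_{j=0}^d3^j\ell_{d-j}\leq\frac{40}{37}\ell_d$ edges. So it has at most $2\ell_d$ vertices, and \ref{c:size} follows.
\end{proof}

By \cref{lem:comb}\ref{c:size}, there is an integer $C_0\geq2$, depending only on $M$ and $\Delta$, such that
\begin{equation}\label{eq:size}
|U(w,w)|\leq C_0^{\,w}.
\end{equation}

A spine is \emph{broken} by $\sigma$ if $\varphi_\sigma$ is not constant on its vertices.

\begin{lemma}\label{lem:broken}
If $\sigma$ breaks $J$ spines, then $X[U]$ contains at least $J/2$ pairwise disjoint walls of $\sigma$.
\end{lemma}

\begin{proof}
By \cref{lem:phase}\ref{ph:wall}, each broken spine has a wall of $\sigma$ within distance $\rho$ of it. Choose at least $J/2$ broken spines whose heights have the same parity. By \cref{lem:comb}\ref{c:far}, their walls are pairwise disjoint.
\end{proof}

\section{Gap Theorem for Cutwidth}\label{sec:gap}

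We first bound the largest cut of a layout. This already gives the case $p=\infty$, and it is the form needed in \cref{sec:ising,sec:pw}. We then bound the typical cut.

\subsection{The Largest Cut}

For a spine $P$ of height $0$, let $f_P(\sigma)=\varphi_\sigma(\foot(P))$. For any other spine $P$, let $f_P(\sigma)$ be the majority of the values $f_Q(\sigma)$ over its three children $Q$. Let $f$ be the function of the root spine. By \cref{lem:phase}\ref{ph:local}, $f(\sigma)$ depends only on the spins in $U$, and $f(-\sigma)=-f(\sigma)$. We call $\sigma$ \emph{pivotal} if $f(\sigma)$ can be changed by flipping one spin.

\begin{lemma}\label{lem:pivotal}
If $\sigma$ is pivotal, then $X[U]$ contains at least $d/2$ pairwise disjoint walls of $\sigma$.
\end{lemma}

\begin{proof}
The balls of radius $\rho$ around the terminals are pairwise disjoint. So a flip that changes $f$ changes the phase of exactly one terminal. Let $P_0,P_1,\dots,P_d$ be the spine of this terminal and its successive ancestors. The flip changes $f_{P_i}$ for every $i$, and it changes no other value $f_Q$.

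Fix $i\geq1$, and let $Q$ and $Q'$ be the children of $P_i$ other than $P_{i-1}$. Then $f_Q(\sigma)\neq f_{Q'}(\sigma)$, since otherwise $f_{P_i}$ could not change. Each value $f_Q(\sigma)$ is the phase of some terminal of $T(Q)$. So the connected graph $P_i\cup T(Q)\cup T(Q')$ contains vertices of both phases, and one of the spines that form it is broken. These families of spines are disjoint for distinct $i$. Thus at least $d$ spines are broken, and \cref{lem:broken} applies.
\end{proof}

For a vertex set $S$, let $\sigma_S$ be the configuration with spin $+1$ on $S$ and spin $-1$ on the rest of $X$.

\begin{corollary}\label{cor:max}
For all integers $w\geq\max(\lambda,1)$ and $d\geq1$, we have $\cw(X[U(w,d)])\geq wd/2$.
\end{corollary}

\begin{proof}
Consider a layout of $X[U]$. By \cref{lem:phase}\ref{ph:spin}, $f(\sigma_\emptyset)=-1$ and $f(\sigma_U)=+1$. Hence $\sigma_S$ is pivotal for some prefix $S$. By \cref{lem:pivotal}, the cut of $S$ contains at least $d/2$ disjoint sets of $w$ edges each.
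\end{proof}

\subsection{The Typical Cut}

We begin by finding the paths that will be attached to the terminals.

\begin{lemma}\label{lem:paths}
For every integer $m\geq1$, there are pairwise edge-disjoint paths $A_x$ in $X$, one for each terminal $x$, such that $A_x$ starts at $x$ and has $m$ edges.
\end{lemma}

\begin{proof}
We first prove the cut condition.

\begin{claim}
If a finite vertex set $S$ contains $s$ terminals, then at least $s$ edges leave $S$.
\end{claim}

\begin{claimproof}
The edges leaving $S$ are partitioned into the clusters of $\sigma_S$, which are finite and finite in number. Let $x\in S$, and take a path from $x$ to a vertex that lies outside $S$ and outside the interiors of all these clusters. The path has an odd number of disagreeing edges, so it meets some cluster $K$ in an odd number of edges. Then $x\in\Int K$. It is therefore enough to show that a cluster $K$ with $j$ edges has at most $j$ terminals in its interior.

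By \eqref{eq:diam} and \cref{lem:interior}, we have $\diam(\Int K)\leq2\lambda+jM<\rho j$. Now take any $j+1$ terminals, and let $i\geq1$ be the height of the lowest common ancestor of their spines. Then $3^i\geq j+1$. By \cref{lem:comb}\ref{c:sib}, two of these terminals are at distance at least $2\ell_{i-1}\geq4\rho\cdot3^{i-1}>\rho j$. So they are not all in $\Int K$.
\end{claimproof}

Identify all vertices at distance more than $m$ from the set of terminals into one sink, keeping parallel edges, and add a source adjacent to every terminal. By the claim, every cut between the source and the sink has at least $3^d$ edges. Menger's theorem gives $3^d$ edge-disjoint paths from the source to the sink, one starting with each edge at the source. Delete the source, and keep the first $m$ edges of each remaining path.
\end{proof}

\begin{lemma}\label{lem:typical}
For all large $n$, the graph $X$ has a connected induced subgraph $H$ with $N$ vertices, where $n/(2\Delta)\leq N\leq n$, such that in every layout of $H$ at least $N/2$ of the cuts have size $\Omega(\log^2 n)$.
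\end{lemma}

\begin{proof}
Set $d=w=\lfloor\log n/\log(6C_0)\rfloor$ and $m=\lfloor n/(2\cdot3^w)\rfloor$. For large $n$ we have $w\geq\max(\lambda,2)$, and \eqref{eq:size} gives $m\geq C_0^w\geq|U|$. Let $H$ be the subgraph induced by $U$ together with the vertices of the paths $A_x$ of \cref{lem:paths}. It has at least $3^wm$ edges and at most $|U|+3^wm$ vertices, so
\begin{equation}\label{eq:N}
\frac{n}{2\Delta}\leq\frac{2\cdot3^wm}{\Delta}\leq N\leq2\cdot3^wm\leq n.
\end{equation}

Fix a layout of $H$, and let $t=w^2/60$. Call a prefix \emph{light} if its cut has at most $t$ edges. We will show that at most $N/2$ prefixes are light. For a prefix $S$, let $h(S)$ be the number of terminals whose phase in $\sigma_S$ is $+1$.

\begin{claim}
The function $h$ takes at most $2^{w+1}$ values on light prefixes.
\end{claim}

\begin{claimproof}
Let $S$ be light. By \cref{lem:broken}, $\sigma_S$ breaks at most $2t/w=w/30$ spines. For a spine $Q$, let $g(Q)$ be the phase of its foot. Call a non-root spine $Q$ with parent $P$ a \emph{switch} if $g(Q)\neq g(P)$. Both feet lie on $P$, so the parent of a switch is broken. Hence there are at most $w/10$ switches.

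Let $R$ be the root spine. For a spine $Q_0$ of height $0$, telescoping along the path from $R$ to $Q_0$ shows that $(1+g(Q_0))/2$ equals $(1+g(R))/2$ plus the sum of $g(Q)$ over the switches $Q$ on that path. Summing over $Q_0$, we get
\[
h(S)=\frac{1+g(R)}{2}\cdot3^w+\sum_{Q\text{ a switch}}g(Q)\cdot3^{\operatorname{height}(Q)}.
\]
The first term has two possible values. The sum is determined by a multiset of at most $k=\lfloor w/10\rfloor$ elements of $\{\pm3^0,\dots,\pm3^{w-1}\}$. The number of such multisets is $\binom{2w+k}{k}\leq(21e)^{w/10}\leq2^w$.
\end{claimproof}

\begin{claim}
At most $w^2m$ light prefixes have the same value of $h$.
\end{claim}

\begin{claimproof}
Let $S$ be light. The balls of radius $\rho$ around the terminals are disjoint subsets of $U$. So by \cref{lem:phase}\ref{ph:spin}, at most $t$ terminals have a phase in $\sigma_S$ that differs from their spin. Thus the number of terminals in $S$ differs from $h(S)$ by at most $t$.

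Now let $S\subseteq S'$ be light prefixes with $h(S)=h(S')$. Then $S'\setminus S$ contains at most $2t$ terminals. If a path $A_x$ meets $S'\setminus S$, then either $x\in S'\setminus S$, or $A_x$ has an edge in the cut of $S$ or in the cut of $S'$. Since the paths are edge-disjoint, at most $4t$ of them meet $S'\setminus S$. Therefore
\[
|S'\setminus S|\leq|U|+4t(m+1)\leq(8t+1)m\leq w^2m-1,
\]
and the claim follows.
\end{claimproof}

By the two claims, there are at most $2^{w+1}w^2m$ light prefixes. For large $w$, this is at most $3^wm/\Delta$, which is at most $N/2$ by \eqref{eq:N}. The cut of every other prefix has more than $w^2/60=\Omega(\log^2n)$ edges.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:gap}}{the Gap Theorem}}

\begin{proof}[Proof of \cref{thm:gap}]
Suppose that $G$ is virtually free. We may assume that $G$ is infinite. Then its Cayley graph is quasi-isometric to a tree of bounded degree. Its separation profile is bounded by \cref{prp:qi}, and \cref{prp:upper} gives the upper bound.

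Otherwise, the Cayley graph has an admissible subgraph by \cref{lem:group}. The graph $H$ that \cref{lem:typical} finds in this subgraph satisfies $\cw^p(H)\geq(N/2)^{1/p}\cdot\Omega(\log^2n)=\Omega(n^{1/p}\log^2n)$.
\end{proof}

\corplane*

\begin{proof}
The graph $X$ is quasi-isometric to a Cayley graph of the fundamental group of a closed surface of genus two. This group is finitely presented and not virtually free, so the lower bound follows from \cref{thm:gap} and \cref{prp:qi}. Since $\sep_X(n)=\Oh(\log n)$~\cite{BST}, the upper bound follows from \cref{prp:upper}.
\end{proof}

\section{Slow Relaxation of Glauber Dynamics}\label{sec:ising}

The Ising model on a finite graph $H$ at inverse temperature $\beta\geq0$ is the probability measure on $\{-1,+1\}^{V(H)}$ given by
\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{xy\in E(H)}\sigma(x)\sigma(y)\Big).
\]
In the (heat-bath) \emph{Glauber dynamics}, each vertex resamples its spin at rate one from its conditional distribution given all other spins. The \emph{relaxation time} $\tau(H,\beta)$ is the inverse of the spectral gap. Let $\sigma^x$ be $\sigma$ with the spin at $x$ flipped, and let $c_x(\sigma)\leq1$ be the rate of this transition. For every nonconstant real function $g$, the variational formula for the gap gives
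\begin{equation}\label{eq:var}
\tau(H,\beta)\geq\frac{\operatorname{Var}_\mu(g)}{\mathcal E(g)},
\qquad\text{where}\quad
\mathcal E(g)=\frac12\sum_{\sigma,x}\mu(\sigma)\,c_x(\sigma)\big(g(\sigma^x)-g(\sigma)\big)^2.
\end{equation}
We need two known facts.

\begin{proposition}[{\cite[Proposition~1.1]{BKMP}}]\label{prp:bkmp}
If $H$ has $n$ vertices and maximum degree $\Delta$, then $\tau(H,\beta)\leq n\,e^{(4\cw(H)+2\Delta)\beta}$.
\end{proposition}

\begin{lemma}\label{lem:fk}
For every $F\subseteq E(H)$, the $\mu$-probability that all edges of $F$ disagree is at most $(2e^{-2\beta})^{|F|}$.
\end{lemma}

\begin{proof}
Use the Edwards--Sokal coupling with the random-cluster model of edge parameter $1-e^{-2\beta}$ and cluster weight $2$; see~\cite[Chapters~1 and~3]{Grimmett}. In this coupling, every disagreeing edge is closed. Given the states of all other edges, an edge is closed with probability either $e^{-2\beta}$ or $2e^{-2\beta}/(1+e^{-2\beta})$. Both are at most $2e^{-2\beta}$, and the bound follows by conditioning on the edges of $F$ one at a time.
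\end{proof}

\begin{lemma}\label{lem:slow}
Let $X$ be $(M,\lambda)$-admissible. There is $\beta_0$ such that $\tau(X[U(w,w)],\beta)\geq e^{\beta w^2/4}$ for all $\beta\geq\beta_0$ and all integers $w\geq\max(\lambda,1)$.
\end{lemma}

\begin{proof}
Let $U=U(w,w)$ and $H=X[U]$. The function $f$ of \cref{sec:gap} depends only on the spins in $U$, so it is a function on configurations of $H$. It is odd and takes values in $\{-1,+1\}$, and $\mu$ is invariant under $\sigma\mapsto-\sigma$. Hence $\operatorname{Var}_\mu(f)=1$. Only pivotal configurations contribute to $\mathcal E(f)$, so
\[
\mathcal E(f)\leq2|U|\cdot\mu(\sigma\text{ is pivotal}).
\]

Next we count the walls in $H$. Each edge of $X$ is linked to at most $D$ edges, where $D\geq1$ depends only on $M$ and $\Delta$. A wall can be described by one of its edges and a walk of $2(w-1)$ steps between linked edges that traverses a spanning tree of the wall. So $H$ contains at most $\Delta|U|D^{2w}$ walls. By \eqref{eq:size}, this is at most $C_1^w$ for a constant $C_1\geq1$.

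By \cref{lem:pivotal}, a pivotal configuration has $j=\lceil w/2\rceil$ pairwise disjoint walls in $H$. These consist of $jw$ disagreeing edges in total. For $\beta\geq\ln(2C_1)$, \cref{lem:fk} and a union bound give
\[
\mu(\sigma\text{ is pivotal})\leq\big(2C_1e^{-2\beta}\big)^{jw}\leq e^{-\beta w^2/2}.
\]
If also $\beta\geq4\ln(2C_0)$, then $2|U|\leq(2C_0)^{w^2}\leq e^{\beta w^2/4}$. The lemma now follows from \eqref{eq:var}.
\end{proof}

\thmising*

\begin{proof}
Part (i) follows from \cref{thm:gap} and \cref{prp:bkmp}. For part (ii), take an admissible induced subgraph from \cref{lem:group}, and apply \cref{lem:slow} to it with $w=\lfloor\log n/\log C_0\rfloor$. By \eqref{eq:size}, the set $U(w,w)$ has at most $n$ vertices.

A regular hyperbolic tiling is admissible, so the same lower bound holds for it. The matching upper bound follows from \cref{cor:plane} and \cref{prp:bkmp}.
\end{proof}

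\section{Lower Bound for Planar \texorpdfstring{$\delta$}{delta}-Hyperbolic Graphs}\label{sec:pw}

It remains to prove the following.

\thmpw*

\subparagraph*{A refined tiling}
Let $X_1$ be the graph of the regular hyperbolic tiling in which five squares meet at every vertex. It is $\delta_1$-hyperbolic for some constant $\delta_1$. For an integer $k\geq1$, let $X_k$ be obtained by dividing each face into a $k\times k$ array of squares. This graph is planar and has maximum degree five. We call the vertices of $X_1$ \emph{old}. Every vertex of $X_k$ is within distance $k$ of an old corner of a face of $X_1$ that contains it.

With its squares filled in, $X_k$ is simply connected, and every vertex link is a cycle of length four or five. So it is a CAT(0) square complex. We use the following standard facts about the hyperplanes of such a complex~\cite{Sageev,Chepoi}. Every edge is crossed by exactly one hyperplane, and every hyperplane splits the vertices into two \emph{halfspaces}. The distance between two vertices is the number of hyperplanes that separate them, and a geodesic crosses each hyperplane at most once. Two hyperplanes cross if and only if all four intersections of their halfspaces are nonempty, and no three hyperplanes cross pairwise.

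\begin{lemma}\label{lem:Xk}
The graph $X_k$ is $(4,k)$-admissible and $(\delta_1+4)k$-hyperbolic. Its balls satisfy $b(r)\leq20k^2\cdot5^{r/k+3}$.
\end{lemma}

\begin{proof}
Each hyperplane of $X_1$ gives rise to $k$ parallel hyperplanes of $X_k$, which separate the old vertices in the same way. Thus distances between old vertices are multiplied by exactly $k$. Moving each of four vertices to a nearby old vertex changes each of the three distance sums by at most $4k$. This gives the bound on hyperbolicity.

Conditions \ref{a:cycles} and \ref{a:end} hold because $X_k$ is a locally finite tiling of the plane by squares. Since $X_1$ is vertex-transitive, every old vertex lies on a two-way infinite geodesic of $X_1$. After subdivision this is a geodesic of $X_k$, which gives \ref{a:line} with $\lambda=k$.

Finally, let $x'$ be an old vertex within distance $k$ of $x$. Each vertex of $B(x,r)$ lies in a face of $X_1$ that has a corner at $X_1$-distance at most $r/k+2$ from $x'$. There are at most $5^{r/k+3}$ such corners. Each lies on five faces, and each face contains $(k+1)^2\leq4k^2$ vertices of $X_k$.
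\end{proof}

\subparagraph*{Restoring hyperbolicity}
A subgraph of a $\delta$-hyperbolic graph need not be $\delta$-hyperbolic, but a convex one is. The next lemma is the usual estimate for convex hulls in a square complex.

\begin{lemma}\label{lem:hull}
Let $U$ be a finite set that induces a connected subgraph of $X_k$. There is a set $Z\supseteq U$ with $|Z|\leq|U|^2$ such that distances in $X_k[Z]$ agree with distances in $X_k$.
\end{lemma}

\begin{proof}
Let $Z$ be the intersection of all halfspaces that contain $U$. A geodesic between two vertices of a halfspace stays in that halfspace, so $X_k[Z]$ preserves distances.

Any two distinct vertices of $Z$ are separated by a hyperplane, and this hyperplane has vertices of $U$ on both sides. Hence it crosses an edge of a fixed spanning tree of $X_k[U]$. Let $h\leq|U|-1$ be the number of hyperplanes that cross this tree. Recording the side of each of them maps $Z$ injectively into $\{0,1\}^h$. No three coordinates take all eight combinations of values on $Z$, since the three hyperplanes would then cross pairwise. The Sauer--Shelah lemma~\cite{Sauer} gives $|Z|\leq1+h+\binom h2\leq|U|^2$.
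\end{proof}

\begin{proof}[Proof of \cref{thm:pw}]
Let $k=\lfloor\delta/(\delta_1+4)\rfloor$. If $\delta_0$ is large enough, then $k\geq1$ and $k=\Omega(\delta)$. By \cref{lem:Xk}, the graph $X_k$ is $\delta$-hyperbolic and $(4,k)$-admissible.

For an integer $d\geq1$, construct $U=U(w,d)$ in $X_k$ with $w=kd$, so that $\rho=8kd$. By \cref{lem:comb}\ref{c:size} and \cref{lem:Xk},
\[
|U|\leq32kd\cdot40^d\cdot20k^2\cdot5^{8d+3}\leq k^3C^d
\]
for an absolute constant $C\geq2$. Choose $d=\lfloor\log n/(14\log C)\rfloor$. If $\delta_0\geq C^2$, then $d\geq1$ and $d=\Omega(\log n)$.

Let $Z\supseteq U$ be the set given by \cref{lem:hull}. Then $|Z|\leq k^6C^{2d}\leq n^{6/7}n^{1/7}=n$. The graph $X_k[Z]$ is planar and has maximum degree at most five. It is $\delta$-hyperbolic because its distances agree with those of $X_k$. By \eqref{eq:pwcw} and \cref{cor:max},
\[
\pw(X_k[Z])\geq\frac{\cw(X_k[U])}{5}\geq\frac{kd^2}{10}=\Omega(\delta\log^2n).\qedhere
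\]
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\cref{thm:gap} and \cref{prp:upper} determine the cutwidth profile of every finitely presented group whose separation profile is $\Theta(\log n)$. They do not determine it when the separation profile is superlogarithmic but subpolynomial. Lazarovich and Le~Coz~\cite{LL} give a hyperbolic group with superlogarithmic separation profile, which is a natural test case. More generally, recursion on separators shows that $\cw_X(n)=\Oh\big(\sum_{i=0}^{\lfloor\log n\rfloor}\sep_X(\lfloor n/2^i\rfloor)\big)$. Is this bound tight for every finitely presented group that is not virtually cyclic? Our method would need walls whose size matches the separation profile, at a polynomial cost in volume.

\cref{thm:ising} gives superpolynomial relaxation only at sufficiently low temperature. For a regular hyperbolic tiling, it would be interesting to find the value of $\beta$ at which the worst-case relaxation time ceases to be polynomial, and to compare it with the phase transitions of the Ising model on the infinite tiling.

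Finally, we have made no attempt to optimize the condition $n\geq\delta^7$ in \cref{thm:pw}. Some such condition is needed, because planar graphs have pathwidth $\Oh(\sqrt n)$. We ask whether the largest pathwidth of an $n$-vertex planar $\delta$-hyperbolic graph is $\Theta(\delta\log^2(n/\delta^2))$ throughout the range $n\geq2\delta^2$.

\begin{thebibliography}{99}

\bibitem{BB}
Eric Babson and Itai Benjamini.
\newblock Cut sets and normed cohomology with applications to percolation.
\newblock {\em Proc. Amer. Math. Soc.}, 127(2):589--597, 1999.

\bibitem{BST}
Itai Benjamini, Oded Schramm, and \'Ad\'am Tim\'ar.
\newblock On the separation profile of infinite graphs.
\newblock {\em Groups Geom. Dyn.}, 6(4):639--658, 2012.

\bibitem{BKMP}
Noam Berger, Claire Kenyon, Elchanan Mossel, and Yuval Peres.
\newblock Glauber dynamics on trees and hyperbolic graphs.
\newblock {\em Probab. Theory Related Fields}, 131(3):311--340, 2005.

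\bibitem{Chepoi}
Victor Chepoi.
\newblock Graphs of some CAT(0) complexes.
\newblock {\em Adv. in Appl. Math.}, 24(2):125--179, 2000.

\bibitem{CDEHV}
Victor Chepoi, Feodor~F. Dragan, Bertrand Estellon, Michel Habib, and Yann Vax\`es.
\newblock Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs.
\newblock In {\em Proc. 24th Symposium on Computational Geometry}, pages 59--68, 2008.

\bibitem{DD}
Warren Dicks and Martin~J. Dunwoody.
\newblock {\em Groups Acting on Graphs}.
\newblock Cambridge University Press, 1989.

\bibitem{DG}
Youssou Dieng and Cyril Gavoille.
\newblock On the tree-width of planar graphs.
\newblock {\em Electron. Notes Discrete Math.}, 34:593--596, 2009.

\bibitem{DK}
Cornelia Dru\c{t}u and Michael Kapovich.
\newblock {\em Geometric Group Theory}.
\newblock American Mathematical Society, 2018.

\bibitem{Dunwoody}
Martin~J. Dunwoody.
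\newblock The accessibility of finitely presented groups.
\newblock {\em Invent. Math.}, 81(3):449--457, 1985.

\bibitem{Grimmett}
Geoffrey Grimmett.
\newblock {\em The Random-Cluster Model}.
\newblock Springer, 2006.

\bibitem{GJNW}
Carla Groenland, Gwena\"el Joret, Wojciech Nadara, and Bartosz Walczak.
\newblock Approximating pathwidth for graphs of small treewidth.
\newblock arXiv:2008.00779, 2020.

\bibitem{HHKL}
Wanying Huang, David Hume, Samuel~J. Kelly, and Ryan Lam.
\newblock A coarse geometric approach to graph layout problems.
\newblock arXiv:2312.07105, 2023.

\bibitem{HM}
David Hume and John~M. Mackay.
\newblock Poorly connected groups.
\newblock arXiv:1904.04639, 2019.

\bibitem{Kinnersley}
Nancy~G. Kinnersley.
\newblock The vertex separation number of a graph equals its path-width.
\newblock {\em Inform. Process. Lett.}, 42(6):345--350, 1992.

\bibitem{KMLWW}
S\'andor Kisfaludi-Bak, Jana Masa\v{r}\'ikov\'a, Erik~Jan van Leeuwen, Bartosz Walczak, and Karol W\k{e}grzycki.
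\newblock Separator theorem and algorithms for planar hyperbolic graphs.
\newblock arXiv:2310.11283, 2023.

\bibitem{KS}
Ephraim Korach and Nir Solel.
\newblock Tree-width, path-width, and cutwidth.
\newblock {\em Discrete Appl. Math.}, 43(1):97--101, 1993.

\bibitem{LL}
Nir Lazarovich and Corentin Le~Coz.
\newblock Hyperbolic groups with logarithmic separation profile.
\newblock arXiv:2110.13595, 2021.

\bibitem{MM}
Joseph~P. MacManus and Bobby Miraftab.
\newblock Separation profiles of hyperbolic planar and apex-minor-free graphs.
\newblock arXiv:2607.07809, 2026.

\bibitem{Sageev}
Michah Sageev.
\newblock Ends of group pairs and non-positively curved cube complexes.
\newblock {\em Proc. London Math. Soc.}, 71(3):585--617, 1995.

\bibitem{Sauer}
Norbert Sauer.
\newblock On the density of families of sets.
\newblock {\em J. Combin. Theory Ser. A}, 13(1):145--147, 1972.

\bibitem{Timar}
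\'Ad\'am Tim\'ar.
\newblock Cutsets in infinite graphs.
\newblock {\em Combin. Probab. Comput.}, 16(1):159--166, 2007.

\end{thebibliography}

\end{document}
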